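# The q-deformed KZB heat equation from Parseval's identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felder and Varchenko proved that their one-dimensional elliptic hypergeometric integrals satisfy the qKZB heat equation. We give a simpler proof. The residues of the integrand in the dynamical variable are products of Fourier coefficients. Its Gaussian mean is a multiple of the sum of these residues, and Parseval's identity evaluates the sum. The same calculation proves the modular relations. We also prove both inversion formulas behind the completeness theorem.

## 1. The theorem

### Notation

Put $e(w)=e^{2\pi iw}$ and $L_\sigma=\mathbb Z+\sigma\mathbb Z$. All moduli $\tau,p,\sigma$ lie in the upper half-plane. Let $\theta(w)=\theta(w;\sigma)$ be Jacobi's odd theta function, so that
$$\theta(w+\ell)=\epsilon_\ell\,e(-kw)\,\theta(w),\qquad \ell=j+k\sigma,\quad \epsilon_\ell=(-1)^{j+k}e(-k^2\sigma/2).$$
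The elliptic gamma function is
$$\Gamma(w;\tau,p)=\prod_{j,k\ge0}\frac{1-e((j+1)\tau+(k+1)p-w)}{1-e(j\tau+kp+w)}.$$

Fix $\eta\ne0$, points $z_1,\dots,z_n$, and weights with $\Lambda_1+\dots+\Lambda_n=2$. Put
$$h=2\eta,\qquad x_j=z_j+\eta\Lambda_j,\qquad y_j=z_j-\eta\Lambda_j,\qquad m_c=h-\sum_{j\le c}(x_j-y_j).$$
We regard $(x,y)\in\mathbb C^{2n}$ as the free parameters. Then $2h=\sum(x_j-y_j)$, $m_0=h$ and $m_n=-h$. The functions of [FV] are
$$P_j(t)=\frac{\theta(t-y_j)}{\theta(t-x_j)},\qquad P=\prod_jP_j,\qquad \Phi_{\tau,p}(t)=\prod_j\frac{\Gamma(t-y_j;\tau,p)}{\Gamma(t-x_j;\tau,p)},$$
$$\omega_c(t,\lambda)=\frac{\theta(t-x_c+\lambda+m_{c-1})}{\theta(t-x_c)}\prod_{j<c}P_j(t),\qquad \omega^\vee_c(t,\mu)=\frac{\theta(t-x_c+\mu-m_c)}{\theta(t-x_c)}\prod_{j>c}P_j(t),$$
$$Q_c(\mu)=\frac{\theta(x_c-y_c)\,\theta'(0)}{\theta(\mu-m_{c-1})\,\theta(\mu-m_c)},\qquad Q=\operatorname{diag}(Q_c),\qquad \alpha(\mu)=e(-\mu^2/4h).$$
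When needed, the modulus is shown after a semicolon. The universal hypergeometric function is the $n\times n$ matrix $u=e(-\lambda\mu/2h)\,I$, where
$$I_{ab}(\lambda,\mu;\tau,p)=\int\Phi_{\tau,p}(t)\,\omega_a(t,\lambda;\tau)\,\omega_b^\vee(t,\mu;p)\,dt.\tag{1}$$

The poles of this integrand on $\mathbb C/\mathbb Z$ lie in the two series $y_j-\mathbb N\tau-\mathbb Np$ and $x_j+\mathbb N\tau+\mathbb Np$, where $\mathbb N=\{0,1,\dots\}$. This remains true if a weight function is omitted, or replaced by $P$ with the same modulus. The contour goes once around the cylinder, above the first series and below the second.

We always assume that these contours exist. This removes a locally finite union of complex hyperplanes, so the parameter space stays connected.

The Gaussian integrals are taken along lines $\mathcal L$ parallel to $\eta$ and oriented by $\eta$. Call such a line *admissible* for a lattice $L$ if
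$$\int_{\mathcal L}\frac{e^{-|\mu|}}{\operatorname{dist}(\mu,L)}\,|d\mu|<\infty .$$
By Fubini's theorem almost every such line is admissible. So are the generic lines of [FV], whose distance from the poles decreases at most polynomially. Square roots have positive real part.

**Theorem 1** (heat equation, [FV, Theorem 2.1]). *Let $\operatorname{Im}\eta<0$ and $\sigma=\tau+p$, and let $\mathcal L$ be admissible for $L_\sigma$. Then*
$$u(\lambda,\nu;\tau,p)=-\frac{e^{4\pi i\eta}}{2\pi\sqrt{4i\eta}}\int_{\mathcal L}\alpha(\lambda)\alpha(\mu)\alpha(\nu)\;u(\lambda,\mu;\tau,\sigma)\,Q(\mu;\sigma)\,u(-\mu,\nu;\sigma,p)\,d\mu .$$

The other two results announced in [FV] are the modular relations and the inversion theorem. They are Theorems 2 and 3 below.

### Previous work

The heat equation was conjectured in [FV1] and proved for $\sum\Lambda_j=2$ in [FV]. That is the only proof I know in the elliptic case, and later papers such as [FV3, S] quote it. Trigonometric analogues were proved by Etingof and Varchenko [EV] and by Chalykh and Etingof [CE].

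The proof in [FV] sums over the intermediate index by a two-variable theta identity. This splits the integrand into two terms, each with a new pole on the diagonal $t=s$. All three variables of a triple integral are then shifted, and a two-dimensional cycle is moved across that pole. The modular relations require, in addition, Stokes' theorem on a punctured torus. The inversion theorem uses further deformations of cycles and a formal calculation with $\delta$-functions.

### What is new

The statements are those of [FV], and the proofs are new. We never sum over the intermediate index in closed form, so the diagonal pole and the geometry it causes do not arise. Theorems 1 and 2 follow from partial fractions in one variable.

Lemma 2 also supplies a step that [FV] only asserts. The calculation there assumes $\operatorname{Im}(\eta\Lambda_j)\gg0$ for all $j$. This forces $\operatorname{Im}\eta>0$, where the Gaussian grows along $\mathcal L$, so the analytic continuation needs an argument.

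The elementary evaluations in Lemma 1 and the pairing of residues also occur in [FV], and we prove them here. From the literature we use only functional equations of $\theta$ and $\Gamma$. We do not treat $\sum\Lambda_j>2$, and we do not revisit the geometric reformulation of the identities in [FV, §6].

## 2. Preliminaries

### Fourier coefficients

The difference equation of $\Gamma$ gives
$$\Phi_{\tau,\sigma}(t+\tau)=e(h)\,P(t;\sigma)\,\Phi_{\tau,\sigma}(t).\tag{2}$$
Both $\omega_a(t,\lambda;\tau)$ and $\omega^\vee_a(t,\lambda;\tau)$ are multiplied by $e(-\lambda-h)$ under $t\mapsto t+\tau$. If $f$ is $\Phi_{\tau,\sigma}$ times either of them, then $P(t;\sigma)f(t)=e(\lambda)f(t+\tau)$.

Write $f_k=\int f(t)e(-kt)\,dt$, with the contour chosen as in (1). Then
$$(Pf)_k=e(\lambda+k\tau)\,f_k.\tag{3}$$
This is clear when the two series of poles are far below and far above the real axis. It holds in general by continuation.

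### The kernel

Fix a modulus $\sigma$, let $L=L_\sigma$, and assume $2h\notin L$.

**Lemma 1.** *The function*
$$K(t,s;\mu)=\sum_c\omega^\vee_c(t,\mu)\,Q_c(\mu)\,\omega_c(s,-\mu)$$
*is multiplied by $e(k(s-t))$ under $\mu\mapsto\mu+j+k\sigma$. Its poles in $\mu$ are simple and lie in $\pm h+L$. The residue at $h$ is $P(t)$, and the residue at $-h$ is $-P(s)$.*

*Proof.* By continuity we may take $(x,y)$ generic. Each term has the stated multiplier, and $Q_c$ has residues $1$ at $m_{c-1}$ and $-1$ at $m_c$. Put $R_c=\prod_{j>c}P_j(t)\prod_{j\le c}P_j(s)$. Substitution shows that the $c$-th term has residues $R_{c-1}$ at $m_{c-1}$ and $-R_c$ at $m_c$. Only $R_0$ and $-R_n$ survive in the sum. ∎

### The Gaussian mean

Call a meromorphic function $F$ *tame* if
$$|F(\mu)|\le \frac{Ce^{C|\mu|}}{\min(1,\operatorname{dist}(\mu,X))}$$
for some $C$ and some finite union $X$ of cosets of $L$. By the maximum principle, cosets on which $F$ is regular can be dropped from $X$.

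Call $F$ *paired* if its poles are simple, lie in $\pm h+L$, and have opposite residues at $\ell+h$ and $\ell-h$ for every $\ell\in L$.

Let $G$ be a Gaussian, that is, the exponential of a quadratic polynomial. Suppose that $S$ is tame and $GS$ is paired. A *splitting* of $S$ is an expression
$$S(\mu)=A(\mu-h)-B(\mu+h),$$
where $A$ and $B$ are tame with poles in $L$. We slide the two sets of poles onto each other and define
$$\langle S\rangle=\frac{\int\big[G(\mu+h)A(\mu)-G(\mu-h)B(\mu)\big]\,d\mu}{\int G(\mu)\,d\mu}.\tag{4}$$
The residues in the bracket cancel, so the bracket is $G$ times an entire function of exponential type. By Cauchy's theorem, the quotient is the same along every line on which $G$ has Gaussian decay.

**Lemma 2.** *Splittings exist, and $\langle S\rangle$ does not depend on the splitting. It is holomorphic in parameters if $G,S,h$ are and the bound on $S$ is locally uniform. If $\mathcal L$ is admissible and $G$ has Gaussian decay along it, then*
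$$\int_{\mathcal L}GS\,d\mu=\langle S\rangle\int_{\mathcal L}G\,d\mu.$$

*Proof.* The residues $A_\ell=\operatorname{res}_{\ell+h}S$ are $O(e^{C|\ell|})$. For $M>C$, and with $\arg0=0$, set
$$A(\mu)=\sum_{\ell\in L}A_\ell\,\frac{\exp\big(Me^{-i\arg\ell}(\mu-\ell)\big)}{\mu-\ell},\qquad B(\mu)=A(\mu-2h)-S(\mu-h).$$
The exponential has modulus at most $e^{M|\mu|-M|\ell|}$. So this is a splitting, and it depends holomorphically on parameters.

Two splittings differ by $(D(\mu+h),D(\mu-h))$ with $D$ entire and tame. This adds $\int[(GD)(\mu+h)-(GD)(\mu-h)]\,d\mu=0$ to the numerator of (4).

Finally, $\mathcal L$ is invariant under translation by $\pm h$. Changing variables in the two terms of (4) gives the last assertion. ∎

## 3. Proof of Theorem 1

**Reduction.** Assume for now that $2h\notin L_\sigma$. Put $\xi=\lambda-\nu$ and $G(\mu)=\alpha(\mu+\xi)$, and let
$$f(t)=\Phi_{\tau,\sigma}(t)\,\omega_a(t,\lambda;\tau),\qquad g(s)=\Phi_{\sigma,p}(s)\,\omega_b^\vee(s,\nu;p).$$
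The $(a,b)$ entry of the integrand in Theorem 1 is $e(-\lambda\nu/2h)\,G(\mu)S(\mu)$, where $S=\iint fKg\,dt\,ds$. By Lemma 1,
$$S(\mu+j+k\sigma)=\iint e(k(s-t))\,f(t)\,K(t,s;\mu)\,g(s)\,dt\,ds.\tag{5}$$
The contours are compact, so $S$ is tame, locally uniformly in $(x,y)$. Since $\int_{\mathcal L}G=-i\sqrt{4i\eta}$, it suffices to show that $GS$ is paired and that
$$\langle S\rangle=-2\pi i\,e(-h)\,I_{ab}(\lambda,\nu;\tau,p).\tag{6}$$

Both assertions are holomorphic identities in $(x,y)$, the second by Lemma 2. We may therefore assume $\operatorname{Im}x_j\gg0\gg\operatorname{Im}y_j$. Then the contours are $[0,1]$, and the functions of $t$ and $s$ being integrated are holomorphic in wide strips. Their Fourier coefficients decay exponentially.

**Residues.** By (5) and Lemma 1, the residues of $S$ at $k\sigma+h$ and $k\sigma-h$ are $A_k$ and $-B_k$, where
$$A_k=(Pf)_k\,g_{-k},\qquad B_k=f_k\,(Pg)_{-k}.$$
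By (3), $A_k=e(\lambda+k\tau)f_kg_{-k}$ and $B_k=e(\nu-kp)f_kg_{-k}$. Hence $A_k=e(\xi+k\sigma)B_k$. Since $G(\mu-h)=e(\mu+\xi)G(\mu+h)$, the function $GS$ is paired.

**Partial fractions.** The series
$$A(\mu)=2\pi i\sum_{k\in\mathbb Z}\frac{A_k}{e(\mu-k\sigma)-1},\qquad B(\mu)=2\pi i\sum_{k\in\mathbb Z}\frac{B_k}{e(\mu-k\sigma)-1}$$
split $S$. Indeed, $S(\mu)-A(\mu-h)+B(\mu+h)$ is entire and $1$-periodic. Consider the lines $\mu_0+k\sigma+\mathbb R$ for a generic $\mu_0$. By (5), $S\to0$ on them as $k\to\pm\infty$. The two series are bounded on them and tend to $0$ as $k\to-\infty$. So the difference vanishes by Liouville's theorem.

**Parseval.** In the bracket of (4), the denominators cancel:
$$G(\mu+h)A(\mu)-G(\mu-h)B(\mu)=2\pi i\,G(\mu+h)\sum_kA_k\frac{1-e(\mu-k\sigma)}{e(\mu-k\sigma)-1}.$$
Therefore
$$\langle S\rangle=-2\pi i\sum_k(Pf)_k\,g_{-k}=-2\pi i\int_0^1P(t)f(t)g(t)\,dt.$$
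Splitting the double product for $\Gamma$ along its diagonal gives $\Gamma(w;\tau,p)=\Gamma(w+\tau;\tau,\sigma)\,\Gamma(w;\sigma,p)$. With (2), this yields $P\,\Phi_{\tau,\sigma}\Phi_{\sigma,p}=e(-h)\Phi_{\tau,p}$, which proves (6).

If $2h\in L_\sigma$, replace $(x,y)$ by $(rx,ry)$ and let the real number $r$ tend to $1$. The line $\mathcal L$ now has a lattice direction, so it stays a fixed distance from the poles. Dominated convergence completes the proof. ∎

## 4. The modular relations

A superscript $[r]$ means that all variables except the moduli, including $z$ and $\eta$, are divided by $r$. Let $\rho=\operatorname{diag}(\rho_c)$, where
$$\rho_c(\lambda;\sigma)=\exp\frac{\pi i}{\sigma}\Big[2h\sum_{j<c}\Lambda_jz_j-(\lambda+h)\sum_j\Lambda_jz_j-(\lambda+m_c-2z_c)(\lambda+m_{c-1})\Big].$$
*Reversal* means reversing both the order of the pairs $(x_j,y_j)$ and the numbering of components. It exchanges $\omega$ and $\omega^\vee$. Let $\rho^\vee$ be the reversal of $\rho$, and put
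$$\psi=3\sum_{j<k}\Lambda_j\Lambda_k(z_j-z_k)^2+2\Big(\eta^2\sum_j\Lambda_j^3+\tau^2+p^2+3\tau p+3\tau-3p+1\Big).$$

**Theorem 2** ([FV, Theorem 3.3]). *Let $\operatorname{Im}(p/\tau)>0$ and $\operatorname{Im}(\eta\tau/p)<0$, and let $\mathcal L$ be admissible for $L_p$. Then*
$$\int_{\mathcal L}u(\lambda,\mu;\tau,p)\,Q(\mu;p)\,\rho(-\mu;p)\,u^{[p]}\big({-\mu},\nu;-\tfrac1p,-\tfrac\tau p\big)\,e\Big({-\frac{\tau\mu^2}{4hp}}\Big)\,d\mu$$
$$=-2\pi\sqrt{\frac{4i\eta\tau}{p}}\;e\Big(\frac{p\lambda^2+\nu^2/p}{4h\tau}-\frac{h\psi}{12p\tau}\Big)\,\rho(\lambda;\tau)\,u^{[\tau]}\big(\lambda,\nu;-\tfrac1\tau,\tfrac p\tau\big)\,\rho^{\vee[p]}\big(\nu;-\tfrac\tau p\big).$$

This is part (i) of the theorem in [FV], with the branch of their $2\pi i\sqrt{4\eta\tau/ip}$ specified.

Part (ii) follows from it. Reversal turns $Q(\mu)$ into $Q(-\mu)$ and $u(\lambda,\mu;\tau,p)$ into $u(\mu,\lambda;p,\tau)^T$. Apply reversal to Theorem 2, transpose, and substitute $\tau\leftrightarrow p$, $\lambda\leftrightarrow\nu$, $\mu\to-\mu$. The result is part (ii), since $\rho^{[\tau]}(\lambda;-p/\tau)=\rho^{[p]}(\lambda;\tau/p)^{-1}$.

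We use the modular equation of the gamma function [FV2, Theorem 4.1]:
$$\Gamma\big(\tfrac w\tau;-\tfrac1\tau,\tfrac p\tau\big)=e^{\pi iR(w)}\,\Gamma(w;\tau,p)\,\Gamma\big(\tfrac{w-\tau}p;-\tfrac1p,-\tfrac\tau p\big),\tag{7}$$
$$R(w)=\frac{2w^3-3(\tau+p-1)w^2+(\tau^2+p^2+3\tau p-3\tau-3p+1)w}{6\tau p}+\text{const}.$$

*Proof.* The functions $u,\rho,\rho^\vee,\psi$ are invariant under a common translation of the $z_j$, so we normalize $\sum\Lambda_jz_j=0$. Jacobi's formula $\theta(w/\sigma;-1/\sigma)=\text{const}\cdot e(w^2/2\sigma)\,\theta(w;\sigma)$ then gives
$$\omega_c(t,\lambda;\sigma)=e(-t(\lambda+h)/\sigma)\,\rho_c(\lambda;\sigma)\,\omega_c^{[\sigma]}(t,\lambda;-1/\sigma),\tag{8}$$
and likewise for $\omega^\vee$ and $\rho^\vee$. It also gives $\tilde P(s):=P^{[p]}(s;-1/p)=e(2hs/p)P(s;p)$.

**Reduction.** Put $\delta=\tau/p$, $\xi=\lambda-\nu/p$ and $G(\mu)=e(-(\delta\mu^2+2\xi\mu)/4h)$. Let
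$$f(t)=\Phi_{\tau,p}(t)\,\omega_a(t,\lambda;\tau),\qquad g(s)=\Phi^{[p]}_{-1/p,-\delta}(s)\,\omega_b^{\vee[p]}(s,\nu;-\delta).$$
The function $g$ has period $p$, and we take its Fourier coefficients with respect to $e(js/p)$. By (8), the $(a,b)$ entry of the integrand is $GS$, where for $\ell=j+kp$
$$S(\mu+\ell)=\frac1p\iint e(-kt-js/p)\;e(s(h-\mu)/p)\,f(t)\,K(t,s;\mu)\,g(s)\,dt\,ds.\tag{9}$$
Here $K$ has modulus $p$. Thus $S$ is tame.

As in §3, it suffices to compute $\langle S\rangle$ on an open set of parameters with $2h\notin L_p$. Take all $x_j$ and $-y_j$ near a large number whose argument lies between $\arg p$ and $\pi$. Then the contours of all three functions $u$ are straight and lie in wide pole-free strips.

**Residues and partial fractions.** By (9) and Lemma 1, the residues of $S$ at $\ell+h$ and $\ell-h$ are $A_\ell=(Pf)_k\,g_j$ and $-B_\ell=-f_k\,(\tilde Pg)_j$. By (3), $A_\ell=e(\xi+\delta\ell)B_\ell$. Since $G(\mu-h)=e(\xi+\delta\mu)G(\mu+h)$, the function $GS$ is paired.

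The right side of (9) is a Fourier coefficient of an analytic function. It tends to $0$ as $\ell\to\infty$, uniformly for $\mu$ on the boundary of a period parallelogram avoiding the poles. By Liouville's theorem, $A=\sum A_\ell/(\mu-\ell)$ and $B=\sum B_\ell/(\mu-\ell)$ split $S$.

**Summing the Fourier series.** We have $\sum_\ell B_\ell\,e(t\ell/p)=f(t)\tilde P(t)g(t)$. Hence the bracket in (4) is
$$G(\mu-h)\sum_\ell B_\ell\,\frac{e(-\delta(\mu-\ell))-1}{\mu-\ell}=-\frac{2\pi i}{p}\,G(\mu-h)\int_0^\tau e(-t\mu/p)\,f(t)\tilde P(t)g(t)\,dt.$$
Integrating over $\mu$ gives
$$\langle S\rangle=-\frac{2\pi i}p\int_0^\tau e\Big(\frac{ht^2}{p\tau}+\frac{\xi t}\tau-\frac{ht}p\Big)f(t)\tilde P(t)g(t)\,dt.\tag{10}$$

It remains to rewrite the integrand. Direct expansion gives
$$\sum_j\big[R(t-y_j)-R(t-x_j)\big]=\frac h{3p\tau}\Big[6t(t+1-\tau-p)+\frac\psi2-6\tau\Big].$$
So (2), (7), (8) and the oddness of $\theta$ give
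$$\begin{aligned}
\Phi_{\tau,p}\,\tilde P\,\Phi^{[p]}_{-1/p,-\delta}&=e\Big(\frac{ht(\tau+p-1-t)}{p\tau}-\frac{h\psi}{12p\tau}\Big)\,\Phi^{[\tau]}_{-1/\tau,p/\tau},\\
\omega_a(t,\lambda;\tau)&=e\Big({-\frac{t(\lambda+h)}\tau}\Big)\,\rho_a(\lambda;\tau)\,\omega_a^{[\tau]}(t,\lambda;-1/\tau),\\
\omega_b^{\vee[p]}(t,\nu;-\delta)&=e\Big(\frac{t(\nu+h)}{p\tau}\Big)\,\rho_b^{\vee[p]}(\nu;-\delta)\,\omega_b^{\vee[\tau]}(t,\nu;p/\tau).
\end{aligned}$$
All exponentials in $t$ cancel in (10), leaving
$$\langle S\rangle=-2\pi i\,\delta\;e(-h\psi/12p\tau)\;\rho_a\,\rho_b^{\vee[p]}\,I_{ab}^{[\tau]}(\lambda,\nu;-1/\tau,p/\tau).$$
Continue this identity to the parameters of the theorem. Multiplying by $\int_{\mathcal L}G=-i\delta^{-1}\sqrt{4i\eta\delta}\;e(\xi^2/4h\delta)$ gives the result. ∎

## 5. The inversion theorem

Put $w_\sigma(\lambda)=\exp(\pi(\operatorname{Im}\lambda)^2/\operatorname{Im}\sigma)$. For an entire function $\varphi:\mathbb C\to\mathbb C^n$ and $\ell=j+k\sigma$, put
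$$\varphi_c^-=\epsilon_\ell^{-1}e(-kx_c)\,\varphi_c(\ell-m_{c-1}),\qquad \varphi_c^+=\epsilon_\ell^{-1}e(-ky_c)\,\varphi_c(\ell-m_c).$$
Let $E_\sigma$ consist of those $\varphi$ that obey a bound $|\varphi(\lambda)|\le Cw_\sigma(\lambda)e^{C|\lambda|}$ and, for all $\ell$, the relations
$$\varphi_{c+1}^-=\varphi_c^+\quad(1\le c<n),\qquad \varphi_1^-=e(k(\tau-p))\,\varphi_n^+.\tag{11}$$
This is the space $E(\vec z,\sigma,\tau-p;\eta)$ of [FV].

We now also call a horizontal line *admissible* for $L$ if it meets none of the segments $[\ell-h,\ell+h]$. Lemma 2 holds for such lines too, because translating them by $\pm h$ crosses no point of $L$.

Write $u(\lambda,\mu)=u(\lambda,\mu;\tau,p)$. A star denotes the substitution $\eta\to-\eta$, that is, $x\leftrightarrow y$. Define
$$\tilde{\mathcal F}\varphi(\lambda)=\int_{\mathcal L}\alpha(\lambda)\alpha(\mu)\,u(\lambda,\mu)\,Q(\mu;p)\,\varphi(-\mu)\,d\mu,$$
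$$\mathcal F\varphi(\mu)=\frac1{16\pi^2\eta}\int_{\mathcal L'}\frac{u^*(\nu,\mu)^T\,Q(\nu;\tau)\,\varphi(-\nu)}{\alpha(\mu)\alpha(\nu)}\,d\nu.$$
Here $\mathcal L$ has direction $\eta$ and is admissible for $L_p$. The line $\mathcal L'$ has direction $1$ and is admissible for $L_\tau$. (The latter condition is printed with $p$ in [FV], but the poles, and the proof there, involve $\tau$.)

**Theorem 3** ([FV, Theorem 4.5]). *Let $0<-\operatorname{Im}4\eta<\min(\operatorname{Im}\tau,\operatorname{Im}p)$. The integrals converge absolutely, do not depend on the admissible lines, and define mutually inverse maps $\tilde{\mathcal F}:E_p\to E_\tau$ and $\mathcal F:E_\tau\to E_p$.*

The inequality makes explicit the standing assumption of [FV, §4] that $\eta$ is small. Step 2 below borrows from [CE] the idea of proving orthogonality by moving a contour to infinity. Step 3 adapts the classical residue proof of Fourier inversion.

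*Proof.* Let $\dagger$ be the composite of the star, reversal and $\tau\leftrightarrow p$. It sends $h,\alpha,Q$ to $-h,1/\alpha,-Q$, sends $u(\lambda,\mu)$ to $u^*(\mu,\lambda)^T$, and exchanges the two spaces. So it exchanges the kernels of the two transforms, up to a constant. Since the contours of both $u$ and $u^*$ exist, $x_c-y_c\notin L_\tau\cup L_p$. Thus each $Q_c$ is nonzero and has simple poles.

**Step 1: mapping properties.** Let $\varphi\in E_p$, $\ell=j+kp$ and $f=\Phi_{\tau,p}\,\omega_a(\cdot,\lambda;\tau)$. As in Lemma 1, the residues of $\omega_c^\vee(t,\mu)Q_c(\mu)\varphi_c(-\mu)$ at $m_{c-1}-\ell$ and $m_c-\ell$ are
$$e(kt)\,\varphi_c^-\prod_{i\ge c}P_i(t)\qquad\text{and}\qquad -e(kt)\,\varphi_c^+\prod_{i>c}P_i(t).$$
Sum over $c$ and integrate against $f$. By (11), only two residues remain: $(Pf)_{-k}\varphi_1^-$ at $h-\ell$, and $-f_{-k}\varphi_n^+$ at $-h-\ell$. By (3) and (11), the first is $-e(\lambda-\ell)$ times the second. Hence the integrand of $\tilde{\mathcal F}$ is paired. This argument used only (11).

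Next consider the column $\lambda\mapsto\alpha(\lambda+\mu)I_{\bullet b}(\lambda,\mu)$, with modulus $\tau$. It satisfies the first relations in (11), because $\omega(t,\cdot)$ does. Put $g=\Phi_{\tau,p}\,\omega_b^\vee(\cdot,\mu;p)$. The two quantities in the last relation are $\alpha(\ell-h+\mu)g_k$ and $\alpha(\ell+h+\mu)(Pg)_k$. By (3), the first is $e(k(\tau-p))$ times the second. Thus the column satisfies (11), and so does $\tilde{\mathcal F}\varphi$.

Since $|\theta|/w_\sigma$ is $L_\sigma$-periodic, we have
$$|I(\lambda,\mu)|\le Cw_\tau(\lambda)w_p(\mu)e^{C|\lambda|+C|\mu|}.$$
For the same reason, $I(\lambda,\mu)Q(\mu)\varphi(-\mu)$ is tame in $\mu$, with an extra factor $w_\tau(\lambda)e^{C|\lambda|}$ in the bound. This gives absolute convergence, and Lemma 2 gives independence of the line. The Gaussian is $\alpha(\lambda+\mu)$. Translating the line by the lattice point nearest to $-\lambda$ therefore gives the growth bound of $E_\tau$.

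The same argument after applying $\dagger$ treats $\mathcal F$.

**Step 2: orthogonality.** Put $\xi=\lambda+\nu$ and
$$H(\mu)=u(\lambda,\mu)\,Q(\mu;p)\,u^*(\nu,-\mu)^T=e(-\xi\mu/2h)\,S(\mu).$$
The matrix $S$ is tame and $1$-periodic. By Step 1 the columns of $u^*(\nu,\mu)^T/\alpha(\mu)$ satisfy (11), so $H$ is paired. Let $N=\int_{\mu_0}^{\mu_0+1}H\,d\mu$, taken along an admissible horizontal line. We claim that
$$N=4\pi^2\delta_{r0}\,Q(\nu;\tau)^{-1}\qquad\text{if }\xi=2hr,\ r\in\mathbb Z.\tag{12}$$

For such $\xi$, the function $H=e(-r\mu)S$ is periodic and paired, so $N$ does not depend on $\mu_0$. Taking $\mu_0=p/2$ shows that $N$ is holomorphic in $(x,y)$ on the connected domain $|\operatorname{Im}2h|<\operatorname{Im}p$. It therefore suffices to treat generic real $(x,y)$.

The definitions give $\omega^*=\omega^\vee/P$, $\omega^{\vee*}=\omega/P$ and $\Phi^*=1/\Phi$. Hence
$$S_{ab}(\mu+kp)=\iint e(k(s-t))\,\frac{\Phi(t)}{\Phi(s)}\;\frac{\omega_a(t,\lambda;\tau)\,\omega_b^\vee(s,\nu;\tau)}{P(s;\tau)}\;\frac{K(t,s;\mu)}{P(s;p)}\,dt\,ds.$$
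This is a finite sum of products of single integrals. For any modulus we have
$$K(y_i,y_j;\mu)=\delta_{ij}P'(y_j).\tag{13}$$
Indeed, for $i\ne j$, Lemma 1 shows that the left side is entire with multipliers $1$ and $e(y_j-y_i)$, so it vanishes. For $i=j$ only the term $c=j$ is nonzero, and it equals $P'(y_j)$.

Move the $t$-contour just below the real axis and the $s$-contour just above it. Each crosses the simple poles $y_j$, contributing $-2\pi i$ and $2\pi i$ times the residues respectively. As $k\to+\infty$, only the products of residues survive. By (13),
$$S_{ab}(\mu+kp)\longrightarrow4\pi^2\sum_j\frac{\omega_a(y_j,\lambda;\tau)\,\omega^\vee_b(y_j,\nu;\tau)}{P'(y_j;\tau)},$$
uniformly on the segment. Moving the contours the other way, across the real simple poles $x_j$, shows that $S(\mu+kp)$ stays bounded as $k\to-\infty$.

If $r\neq0$, move the segment to the end of the cylinder where $e(-r\mu)\to0$. This gives $N=0$. If $r=0$, then $N$ equals the displayed limit with $\lambda=-\nu$. Inverting the matrix identity (13), with modulus $\tau$, shows that this limit is $4\pi^2Q(\nu;\tau)^{-1}$. This proves (12).

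**Step 3: inversion.** Let $\varphi\in E_\tau$ and $\chi(\nu)=Q(\nu;\tau)\varphi(-\nu)/\alpha(\nu)$. To treat both compositions at once, allow either sign of $\operatorname{Im}\eta$. Let $\mathcal L,\mathcal L'$ have directions $v,v'$, where $\{v,v'\}=\{1,\eta\}$ and $1/\alpha$ decays along $\mathcal L'$. We show that
$$\int_{\mathcal L}d\mu\int_{\mathcal L'}H\chi\,d\nu=16\pi^2\eta\,\frac{\varphi(\lambda)}{\alpha(\lambda)}.\tag{14}$$
For $v=\eta$ this says $\tilde{\mathcal F}\mathcal F=1$. For $v=1$, applied after $\dagger$, it says $\mathcal F\tilde{\mathcal F}=1$. In that case the change of sign of $\eta$ is compensated by the orientation of the inner line. By continuity we may take $\lambda$ generic.

Cut $\mathcal L$ at a point $\mu_0$ that lies on an admissible horizontal line. By Step 1, the inner line may be translated by $L_\tau$. For the forward half of $\mathcal L$, use a translate $\mathcal L'_+$ on which $\operatorname{Im}(\xi/v')\ll0$. For the backward half, use a translate $\mathcal L'_-$ on which $\operatorname{Im}(\xi/v')\gg0$. Since $vv'=\eta$, the decay of $e(-\xi\mu/2h)$ then beats the exponential growth of $S$, and Fubini's theorem applies to each half.

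Because $H(\mu+1)=e(-\xi/2h)H(\mu)$, the forward and backward integrals of $H$ are $J$ and $-J$, where
$$J(\nu)=\frac{N}{1-e(-\xi/2h)}.$$
For $v=1$ this is a geometric series. For $v=\eta$, apply the residue theorem to the parallelogram bounded by $\mathcal L$, $\mathcal L+1$ and two admissible horizontal lines. It contains either both poles of a pair or neither. Then send the far side to infinity.

The left side of (14) is therefore $\big(\int_{\mathcal L'_+}-\int_{\mathcal L'_-}\big)J\chi\,d\nu$. By (12), the only pole of $J$ is $\nu=-\lambda$. The bounds of Step 1 and the maximum principle show that $\alpha J\chi$ is tame. The other poles of $J\chi$ are paired, because $H\chi$ is paired in $\nu$ and the denominator of $J$ has period $2h$.

Remove the pole at $-\lambda$ by subtracting a constant vector times $1/(\xi\,\alpha(\nu))$. By Lemma 2, the remainder has the same integral along both lines. So the difference of the integrals is
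$$2\pi i\operatorname*{res}_{\nu=-\lambda}J\chi=2h\cdot4\pi^2\,\frac{\varphi(\lambda)}{\alpha(\lambda)},$$
which is (14). ∎
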